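\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\In}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the Total Curvature of Tropical Varieties of Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T20, 14P05; Secondary 05B35, 52C35}
\keywords{Logarithmic curvature, amoebas, real tropical varieties, series-parallel matroids}

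\begin{abstract}
Bertrand, L\'opez de Medrano and Risler proved that the polyhedral, real and complex total curvatures of a non-singular real tropical hypersurface agree, once suitably normalised. We compare these three curvatures in every codimension and prove the following.
\begin{enumerate}
\item For a real variety with non-singular tropicalisation, the polyhedral curvature is at most the real one, which is at most the complex one.
\item Both inequalities are equalities if the matroids at all vertices are series-parallel. Otherwise both are strict.
\item A tropical hypersurface gives equality of the real and complex curvatures for all of its real realisations only if it is non-singular.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

For a smooth real variety $Y\subset(\CC^*)^N$, the total curvature of the real amoeba is the number of real critical points of the monomial $x^u$ on $Y$, averaged over the real exponents $u$. It is bounded by the number of complex critical points, which plays the role of a complex total curvature. A non-degenerate plane curve attains this bound exactly when it is a simple Harnack curve \cite{PR}. Brugall\'e, Mikhalkin, Risler and Shaw \cite{BMRS} showed that for $N\ge3$ a hypersurface of $\CC\PP^N$ transverse to the toric strata attains it only if it is a hyperplane, and they proposed the study of higher codimension. The main theorem of Bertrand, L\'opez de Medrano and Risler \cite{BLR} says that the bound is nevertheless attained in the limit, along every real family that degenerates to a non-singular tropical hypersurface. They also showed that the limit is then the curvature of a polyhedron, the real tropical hypersurface. Lang \cite{Lang} has a related result for plane curves degenerating to immersed trivalent tropical curves.

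One could expect the same for non-singular tropical varieties of any codimension. These are locally modelled on linear spaces, and by a theorem of Varchenko \cite{Var} all critical points on a real linear space are real when the exponents are positive. This expectation is wrong. The line $(p+1,p,p-1)$ in $(\CC^*)^3$ has a non-singular tropicalisation, and its critical points for $u=(1,-1,1)$ are $p=\pm i$. We determine exactly when equality holds.

Let $X$ be a smooth real subvariety of a torus over the field of convergent Puiseux series, seen as a family $X_t$, and let $V$ be its tropicalisation. We write $\kappa_p$, $\kappa_\RR$ and $\kappa_\CC$ for the polyhedral, real and complex total curvatures, normalised so that the results of \cite{BLR} read $\kappa_p=\kappa_\RR=\kappa_\CC$. Our main results are these.
\begin{enumerate}
\item If $V$ is non-singular, of any dimension and codimension, then
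\[
\kappa_p(X)\ \le\ \kappa_\RR(X)\ \le\ \kappa_\CC(X)=\sum_v\beta(M_v),
\]
where $M_v$ is the matroid at the vertex $v$ and $\beta$ is Crapo's invariant. If every $M_v$ is series-parallel, both inequalities are equalities. If not, both are strict (Theorems \ref{thm:equality} and \ref{thm:main}).
\item The upper limit that defines the real curvature in \cite{BLR} is always a limit. If all initial degenerations of $X$ are smooth, it is a sum of explicit contributions of the vertices (Section \ref{sec:tropical}).
\item The theorem of \cite{BLR} has a converse: a tropical hypersurface gives $\kappa_\RR=\kappa_\CC$ for all its real realisations only if it is non-singular. In contrast, $\kappa_p=\kappa_\RR$ holds for every combinatorial patchworking, primitive or not (Subsection \ref{sub:hyp}).
\item The inequality $\kappa_\RR\le\kappa_\CC$ is sharp for complete intersections of every multidegree (Subsection \ref{sub:ci}). For curves with smooth initial degenerations we find all cases of equality (Subsection \ref{sub:curves}).
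\end{enumerate}

The complex side of (1) is known. The count of critical points on a linear space is due to Varchenko and Orlik--Terao \cite{Var,OT}, and the Euler characteristic of $X_t$ was computed by Katz and Stapledon \cite{KS}. The idea of localising critical points at vertices comes from \cite{BLR}; see \cite{ABF} for degenerations of complex critical points. Kayser, Kretschmer and Telen \cite{KKT} computed the discriminants of the two arrangements that start our induction in Section \ref{sec:amoebas}, and observed that the discriminant of the second one takes negative values.

\smallskip
Section 2 fixes notation and collects the results that we quote.

\smallskip
Section 3 deals with amoebas. It shows that on a real linear space whose matroid is connected and not series-parallel, two real critical points can be made to collide and disappear.

\smallskip
Section 4 passes to the tropical limit and compares the real and complex curvatures.

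\smallskip
Section 5 defines the polyhedral curvature and compares it with the real one by Morse theory.

\smallskip
Section 6 treats hypersurfaces, complete intersections and curves.

\section{Preliminary}

\subsection{Critical points}\label{sub:crit}

Let $Y\subset(\CC^*)^N$ be a smooth closed subvariety of pure dimension $n\ge1$. A \textbf{critical point} of $u\in\CC^N$ on $Y$ is a zero of the restriction of $\omega_u=\sum u_i\,dx_i/x_i$. Equivalently, it is a critical point of a branch of $\phi_u=\sum u_i\log x_i$. At real points we take $\phi_u=\sum u_i\log|x_i|$. The pairs $(x,u)$ with $x$ critical for $u$ form a vector bundle $\Lambda$ over $Y$, of total dimension $N$. Let $h\colon\Lambda\to\CC^N$ be the projection.

In logarithmic coordinates $Y$ is locally a graph $z''=g(z')$. Then $(z',u'')$ are coordinates on $\Lambda$, and
\begin{equation}\label{eq:local}
h(z',u'')=\bigl(-\nabla\langle u'',g\rangle(z'),\,u''\bigr).
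\end{equation}
So the Jacobian of $h$ is, up to sign, the Hessian determinant of $\phi_u$. Hence a generic $u$ has a fixed finite number $d(Y)$ of critical points, all non-degenerate. Here and below, \emph{generic} means outside a proper algebraic subset. One has $d(Y)=(-1)^n\chi(Y)$ \cite{FK,Huh}. If $Y$ is invariant under a one-parameter subgroup with direction $a$, critical points exist only when $\langle u,a\rangle=0$, so $d(Y)=0$.

Consider a real analytic map $h$ between manifolds of the same dimension, with Jacobian $J$. A point is a \textbf{fold} if $J$ vanishes there and $dJ$ is non-zero on $\ker dh$. Near a fold, $\{J=0\}$ is a smooth hypersurface consisting of folds, and $h$ has the form $(a,b)\mapsto(a^2,b)$ in suitable analytic coordinates, with $a\in\RR$. By \eqref{eq:local}, a real point $(x,u)\in\Lambda$ is a fold exactly when the Hessian of $\phi_u$ at $x$ has a one-dimensional kernel, along which the third derivative of $\phi_u$ is non-zero.

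\subsection{Puiseux series and tropicalisation}

As in \cite{BLR}, $\KK$ is the algebraically closed field of series $\sum b_rt^r$ with well-ordered real exponents that converge absolutely for small $t>0$. The series with real coefficients form a real closed field $\KK_\RR$. The map $\Val$ takes, in each coordinate, minus the least exponent. The valuation ring is denoted by $\OO$.

Throughout, $X\subset(\KK^*)^N$ is a smooth closed subvariety of pure dimension $n\ge1$, defined over $\KK_\RR$. Evaluating its equations at a small $t>0$ gives a real variety $X_t\subset(\CC^*)^N$. Its tropicalisation is $V=\Val(X)$, with the usual weights.

For $w\in\RR^N$ let $\mathcal X_w$ be the closure of $t^wX$ in the torus over $\OO$. It is flat and finitely presented, and its special fibre is the \textbf{initial degeneration} $\In_wX$, which is defined over $\RR$. We use the following standard facts \cite{MS,Gub}. There is a finite polyhedral complex with support $V$ such that $\In_wX$ is constant on each open cell. One has $\In_{w+\delta\xi}X=\In_\xi(\In_wX)$ for small $\delta>0$. The tropicalisation of $\In_wX$ is the weighted star of $V$ at $w$.

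A \textbf{vertex} of $V$ is a point whose star is not invariant under translation along any line. At every other point, $\In_wX$ is invariant under a one-parameter subgroup \cite[\S5]{KP}. The variety $X$ is \textbf{sch\"on} if all the schemes $\In_wX$ are smooth.

\subsection{Non-singular tropical varieties}

Put $E=\{0,\dots,N\}$ and see $(\CC^*)^N$ as the torus of $\PP(\CC^E)$. A subvariety is \textbf{linear} if, after a monomial change of coordinates, it is $\PP L\cap(\CC^*)^N$ for a linear subspace $L\subset\CC^E$. Its matroid $M$ is that of the coordinate functions on $L$. Its tropicalisation is the \textbf{Bergman fan} of $M$. This is the unimodular fan in $\RR^E/\RR(1,\dots,1)=\RR^N$ whose rays are spanned by the vectors $-\sum_{e\in F}\mathbf e_e$, for the proper non-empty flats $F$, and whose cones correspond to chains of flats. The origin is a vertex exactly when $M$ is connected.

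For a linear variety $Y$ one has $d(Y)=\beta(M)$ \cite{Var,OT}. We need three properties of $\beta$, for matroids with at least two elements \cite{Cra,Bry}.
\begin{itemize}
\item $\beta(M)\ge1$ if $M$ is connected, and $\beta(M)=0$ otherwise.
\item $\beta(M)=\beta(M\backslash e)+\beta(M/e)$ if $e$ is neither a loop nor a coloop.
\item For connected $M$, one has $\beta(M)=1$ if and only if $M$ is \textbf{series-parallel}, and this holds if and only if $M$ has no minor $U_{2,4}$ or $M(K_4)$.
\end{itemize}

\begin{defi}
The tropical variety $V$ is \textbf{non-singular} if its star at each point $w$ is, up to $GL_N(\ZZ)$, the Bergman fan of a loopless matroid $M_w$, with all weights equal to one.
\end{defi}

A tropical hypersurface dual to a primitive triangulation is non-singular. Its matroid at each vertex is a circuit, which is series-parallel. The next lemma is in \cite{KS} for discretely valued fields. We indicate why it holds over $\KK$.

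\begin{lemma}\label{lem:linear}
If $V$ is non-singular, then for each $w\in V$ the scheme $\In_wX$ is a real linear variety with matroid $M_w$. In particular $X$ is sch\"on.
\end{lemma}

\begin{proof}
The only balanced weights on a Bergman fan are the constants \cite[\S2]{FR}. So $\In_wX$ is irreducible and generically reduced. By \cite[Propositions 4.2 and 4.5]{KP}, its reduction is linear with matroid $M_w$. It is real because $\In_wX$ is.

It remains to exclude embedded components. Descend $\mathcal X_w$ to a flat family over a finitely generated $\CC$-algebra $A\subset\OO$ containing $t$. Pull it back to a divisorial valuation ring of the fraction field of $A$ that has the same centre on $A$ as $\OO$. The generic fibre of the new family is smooth of pure dimension. Its special fibre is a base change of $\In_wX$, so it is generically reduced with smooth reduction. By Hironaka's lemma \cite[5.12.8]{EGA}, such a special fibre is reduced.
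\end{proof}

\subsection{Real tropical varieties}\label{sub:real}

For $\eps\in\{\pm\}^N$, let $V_\eps$ be the image under $\Val$ of the points of $X(\KK_\RR)$ in the orthant $\eps$. The \textbf{real part} of $V$ is the disjoint union of the $V_\eps$. For a real variety $Y\subset(\CC^*)^N$, seen as a constant family, we write $B_\eps(Y)$ for this set.

If $X$ is sch\"on, Hensel's lemma shows that $w\in V_\eps$ exactly when $\In_wX$ has a real point in the orthant $\eps$. So $V_\eps$ is polyhedral, and its star at $w$ is $B_\eps(\In_wX)$. For linear $Y$, the set $B_\eps(Y)$ is a subfan of the Bergman fan. It is described in \cite{AKW}.

\section{Total curvature of real and complex amoebas}\label{sec:amoebas}

\subsection{The inequality}

Let $Y$ be as in Subsection \ref{sub:crit}, and real. For $u\in\RR^N$ let $c_\eps(Y,u)$ be the number of real critical points in the orthant $\eps$, and put $c(Y,u)=\sum_\eps c_\eps(Y,u)$. Let $du$ be the invariant probability measure on the unit sphere of $\RR^N$.

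\begin{defi}
The real and complex total curvatures of the amoeba of $Y$ are
\[
\kappa_\RR(Y)=\int c(Y,u)\,du,\qquad \kappa_\CC(Y)=d(Y).
\]
\end{defi}

The map $\Log=(\log|x_i|)_i$ immerses $\RR Y$ in $\RR^N$, and $\phi_u$ is a height function of this immersion. So $\kappa_\RR(Y)$ is the total absolute curvature of the real amoeba in the sense of Chern and Lashof \cite{CL}. For a hypersurface, the integrals $\int|k|$ and $\int|K|$ of \cite{BLR} are $\frac{\sigma_n}2\kappa_\RR$ and $\frac{\sigma_{2n}}2\kappa_\CC$, where $\sigma_j$ is the volume of the unit $j$-sphere.

Clearly $\kappa_\RR(Y)\le\kappa_\CC(Y)$. We call $Y$ \textbf{totally real} if equality holds. A non-degenerate critical point persists when $u$ is perturbed. Hence $Y$ is totally real if and only if no real $u$ has a non-real non-degenerate critical point. This condition is invariant under monomial changes of coordinates. It holds whenever $d(Y)\le1$, since the critical set of a real $u$ is stable under conjugation.

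\subsection{Folds on linear varieties}

\begin{prop}\label{prop:fold}
Let $Y$ be a real linear variety with matroid $M$. If $\beta(M)\ge2$, then the map $h\colon\RR\Lambda\to\RR^N$ has a fold.
\end{prop}

\begin{proof}
Let $Y$ be given by $L\subset\RR^E$. Identify $\RR^N$ with $U=\{u\in\RR^E:\sum u_e=0\}$, so that $\phi_u=\sum_{e\in E}u_e\log|x_e|$. A point $x\in L$ with non-zero coordinates is critical for $u$ exactly when $y=(u_e/x_e)_e$ lies in $L^\perp$. We therefore use the following well-known symmetric model of $\Lambda$ (see \cite{HS}):
\[
\mathcal C=\bigl((L\setminus0)\times(L^\perp\setminus0)\bigr)/\RR^*,\qquad h\colon\mathcal C\to U,\quad h(x,y)=(x_ey_e)_e,
\]
where $\lambda\in\RR^*$ acts by $(\lambda x,\lambda^{-1}y)$. The open set where all $x_e\ne0$ is $\RR\Lambda$ without its zero section. The map $h$ does not change if we rescale the coordinates of $L$, or if we exchange $L$ and $L^\perp$.

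Call a fold of $h$ \emph{good} if no non-zero linear form in $x\in L$, and no non-zero linear form in $y\in L^\perp$, vanishes identically on the germ $R$ of the fold hypersurface. Since $R$ is analytic, the points of $R$ near a good fold are good folds, and any finite number of non-zero linear forms are non-zero at some of them. It is thus enough to prove that $h$ has a good fold. We argue by induction on $|E|$.

\emph{The case $M=U_{2,4}$.} After rescaling, $x=(1,p-a_1,p-a_2,p-a_3)$ with distinct $a_i$. Then $\phi_u'(z)=Q_u(z)/\prod(z-a_i)$, and $u\mapsto Q_u$ is an isomorphism onto the polynomials of degree at most two. The points with $Q_u=\lambda(z-p)^2$, $\lambda\neq0$, are folds. At such a point
\[
y_i=\lambda(p-a_i)\Big/\prod_{j\ne i}(a_i-a_j)\qquad(i=1,2,3).
\]
As $p$ runs through an interval, $x$ spans $L$ and $y$ spans $L^\perp$. So these folds are good.

\emph{The case $M=M(K_4)$.} This matroid has one real realisation up to rescaling, namely $x=(1,\,p,\,1-p,\,q,\,1-q,\,p-q)$. The Hessian of $\phi_u$ in $(p,q)$ is $-\left(\begin{smallmatrix}A+C&-C\\-C&B+C\end{smallmatrix}\right)$, where
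\[
A=\frac{u_1}{p^2}+\frac{u_2}{(1-p)^2},\qquad B=\frac{u_3}{q^2}+\frac{u_4}{(1-q)^2},\qquad C=\frac{u_5}{(p-q)^2}.
\]
On $L^\perp$ we have $y_2=y_1+y_5$ and $y_4=y_3-y_5$. This gives
\[
A=\frac{y_1+py_5}{p(1-p)},\qquad B=\frac{y_3-qy_5}{q(1-q)},\qquad C=\frac{y_5}{p-q}.
\]
So for fixed $(p,q)$ the functions $A,B,C$ are linear coordinates on $L^\perp$. In the coordinates $(p,q,A,B,C)$ the critical locus of $h$ is $AB+BC+CA=0$. Any open piece of it covers an open set of points $(p,q)$, and over each of these it contains an open piece of a non-degenerate quadratic cone in $L^\perp$. Hence every fold in this chart is good.

To find one, take $(p,q)=(2,-1)$ and $(u_1,\dots,u_5)=(-4,-1,-1,-4,9)$. This is a critical point with $(A,B,C)=(-2,-2,1)$, so the kernel of the Hessian is spanned by $(1,-1)$. Along the line $(2+s,-1-s)$,
\[
\phi_u=-8\log(2+s)-2\log(1+s)+9\log(3+2s).
\]
The third derivative at $s=0$ is $-2/3$, so the point is a fold.

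\emph{The inductive step.} In every other case, $M$ is connected and has $U_{2,4}$ or $M(K_4)$ as a proper minor. Choose $e$ such that $M\backslash e$ or $M/e$ still has this minor. If both had $\beta\le1$, deletion-contraction would force both to have $\beta=1$, and then neither could have this minor. So one of them has $\beta\ge2$. Exchanging $L$ and $L^\perp$ exchanges deletion and contraction, so we may assume $\beta(M\backslash e)\ge2$.

Forgetting $x_e$ maps $L$ isomorphically onto a realisation $L'$ of $M\backslash e$, and $L'^\perp=L^\perp\cap\{y_e=0\}$. Thus the map $h'\colon\mathcal C'\to U'$ attached to $L'$ is the restriction of $h$ to the hypersurface $\mathcal C'=\{y_e=0\}$, with $U'=\{u_e=0\}$. By induction $h'$ has a good fold $P$, with fold hypersurface $R'$, and we may assume $x_e(P)\ne0$.

Near $P$, the function $u_e=x_ey_e$ is a submersion on $\mathcal C$ with zero set $\mathcal C'$. Using it as a coordinate on both source and target, we can write
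\[
h(z,u_e)=(h_{u_e}(z),u_e),\qquad h_0=h'.
\]
So the Jacobian of $h$ restricts to that of $h'$ on $\mathcal C'$, and $\ker dh(P)=\ker dh'(P)$. Therefore $P$ is a fold of $h$. Its fold hypersurface $R$ is transverse to $\mathcal C'$, and $R\cap\mathcal C'=R'$.

A linear form in $x$ that vanishes on $R$ vanishes on $R'$, hence is zero. A linear form in $y$ that vanishes on $R$ is, for the same reason, a multiple of $y_e$. It is zero because $R\not\subset\mathcal C'$. So $P$ is good.
\end{proof}

\begin{cor}\label{cor:linear}
A real linear variety with connected matroid $M$ is totally real if and only if $M$ is series-parallel.
\end{cor}

\begin{proof}
If $\beta(M)=1$, the critical point is unique and hence real. If $\beta(M)\ge2$, take a fold. The normal form $(a,b)\mapsto(a^2,b)$ extends holomorphically. Real values whose first coordinate is small and negative therefore have non-real non-degenerate critical points.
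\end{proof}

\section{Complex and real total curvature of tropical varieties}\label{sec:tropical}

\subsection{Passing to the limit}

Critical points, the number $d(X)$ and the number $c(X,u)$ of critical points in $X(\KK_\RR)$ are defined for $X$ just as for $Y$.

\begin{prop}\label{prop:limit}
For small $t$, the variety $X_t$ is smooth of pure dimension $n$ and $d(X_t)=d(X)$. Moreover
\[
\lim_{t\to0}\kappa_\RR(X_t)=\int c(X,u)\,du .
\]
\end{prop}

\begin{proof}
By quantifier elimination for real closed fields, a first-order property of the coefficients of $X$ is decided by the signs of finitely many polynomials in these coefficients. The sign of an element of $\KK_\RR$ is the sign of its value at all small $t$. So each such property passes from $X$ to $X_t$ for small $t$. This proves the first sentence. It also shows that, for each fixed $u\in\RR^N$, one has $c(X_t,u)=c(X,u)$ for small $t$. For every small $t$, the function $c(X_t,\cdot)$ is bounded almost everywhere by $d(X)$. Dominated convergence concludes.
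\end{proof}

\begin{defi}
The real and complex total curvatures of the tropicalisation of $X$ are $\kappa_\RR(X)=\lim_{t\to0}\kappa_\RR(X_t)$ and $\kappa_\CC(X)=d(X)$.
\end{defi}

Thus $\kappa_\RR(X)\le\kappa_\CC(X)$ for every $X$. The notation refers to $X$ because $\kappa_\RR$ need not be determined by $V$ and its real part.

\subsection{Localisation at the vertices}

\begin{prop}\label{prop:local}
Let $X$ be sch\"on. For generic $u\in\RR^N$, one has $c(X,u)=\sum_vc(\In_vX,u)$, where $v$ runs over the vertices of $V$. Moreover
\[
\kappa_\RR(X)=\sum_v\kappa_\RR(\In_vX),\qquad \kappa_\CC(X)=\sum_v\kappa_\CC(\In_vX).
\]
In particular $\kappa_\RR(X)=\kappa_\CC(X)$ if and only if every $\In_vX$ is totally real.
\end{prop}

\begin{proof}
There are finitely many initial degenerations. So a generic $u\in\RR^N$ has exactly $d(\In_wX)$ critical points on each $\In_wX$, all non-degenerate, and exactly $d(X)$ critical points on $X$.

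Fix $w\in V$. The scheme $\mathcal X_w$ is flat with smooth special fibre, so it is smooth over $\OO$ along that fibre. There $\omega_u$ is a section of the relative cotangent bundle, which has rank $n$. Let $Z$ be its zero scheme. Since $\omega_u$ is invariant under translations, $Z(\OO)$ is identified with the set of critical points $x\in X$ with $\Val(x)=w$.

The special fibre of $Z$ is the set of critical points of $\In_wX$. By non-degeneracy, $Z$ is \'etale over $\OO$ at each of them. By Hensel's lemma, reduction is a bijection $Z(\OO)\to Z(\CC)$. It commutes with conjugation, so it matches real points with real points. Both sets are empty unless $w$ is a vertex. Sum over $w$ and apply Proposition \ref{prop:limit}.
\end{proof}

We can now decide when the equality of \cite{BLR} holds.

\begin{thm}\label{thm:equality}
Suppose that $V$ is non-singular. Then $\kappa_\CC(X)=\sum_v\beta(M_v)$, and the following are equivalent.
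\begin{enumerate}
\item $\kappa_\RR(X)=\kappa_\CC(X)$.
\item The matroid at every vertex of $V$ is series-parallel.
\item The number of vertices of $V$ is $(-1)^n\chi(X_t)$ for small $t$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:linear}, $X$ is sch\"on and $\In_vX$ is a real linear variety with connected matroid $M_v$. Proposition \ref{prop:local} gives
\[
(-1)^n\chi(X_t)=\kappa_\CC(X)=\sum_v\beta(M_v).
\]
Every term is at least one, so (2) and (3) are equivalent. Proposition \ref{prop:local} and Corollary \ref{cor:linear} show that (1) and (2) are equivalent.
\end{proof}

\section{Polyhedral total curvature of a real tropical variety}

\subsection{Definition}

We use Kuiper's absolute version \cite{Kui} of Banchoff's curvature \cite{Ban}. Let $W\subset\RR^N$ be a finite union of polyhedra. The \textbf{lower link} of $w\in W$ in the direction $u$ is the set $\ell(w,u)$ of vectors $\xi$ in the star of $W$ at $w$ with $\langle u,\xi\rangle=-1$. Put
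\[
\mu(W,u)=\sum_{w\in W}\ \sum_{i\ge-1}\dim\widetilde H_i\bigl(\ell(w,u);\ZZ_2\bigr),
\]
where the empty set has $\widetilde H_{-1}=\ZZ_2$. If the star is invariant along a line that is not orthogonal to $u$, the lower link is contractible. So the sum is finite for generic $u$.

\begin{defi}
For sch\"on $X$, the \textbf{polyhedral total curvature} is
\[
\kappa_p(X)=\sum_\eps\int\mu(V_\eps,u)\,du .
\]
\end{defi}

It depends only on the real part of $V$. We check in Subsection \ref{sub:hyp} that it extends the definition of \cite{BLR}. Write $\mu_\eps(Y,u)=\mu(B_\eps(Y),u)$ and $\mu(Y,u)=\sum_\eps\mu_\eps(Y,u)$. By Subsection \ref{sub:real}, for generic $u$,
\begin{equation}\label{eq:mu}
\sum_\eps\mu(V_\eps,u)=\sum_v\mu(\In_vX,u).
\end{equation}

\subsection{The linear case}

\begin{lemma}\label{lem:morse}
Let $Y$ be a real linear variety and $C$ its intersection with the orthant $\eps$. Let $u\in\RR^N$ be orthogonal to no ray of the Bergman fan. Let $\psi$ be a Morse function on $C$ with finitely many critical points, equal to $\phi_u$ outside a compact set. Then the number of critical points of $\psi$ is $\mu_\eps(Y,u)+2j$ for some integer $j\ge0$.
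\end{lemma}

\begin{proof}
We may assume that $C$ is non-empty. The closure of $Y$ in the smooth toric variety of the Bergman fan is compact, smooth and transverse to the orbits. It meets the orbit of a cone $\sigma$ in the quotient of $\In_\sigma Y$ by the subtorus of $\sigma$ (see \cite{Tev} and \cite[Chapter 6]{MS}).

Intersecting it with the closure of the orthant $\eps$, we obtain a compact manifold with corners $\overline C$ with interior $C$. Its open faces correspond to the cones $\sigma$ of $B_\eps(Y)$. Each one is the quotient of a convex set, the part of $\In_\sigma Y$ in the orthant, by a free and proper action of $\RR^{\dim\sigma}$. So all faces of $\overline C$, open or closed, are contractible.

Let $\overline C{}^-$ be the union of the facets whose primitive ray generator $\rho$ satisfies $\langle u,\rho\rangle<0$. By the nerve theorem, it is homotopy equivalent to the full subcomplex of the link of $B_\eps(Y)$ on these rays. This subcomplex is homotopy equivalent to the lower link of the origin. Since $\overline C$ is contractible,
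\begin{equation}\label{eq:pair}
\mu_\eps(Y,u)=\sum_i\dim H_i(\overline C,\overline C{}^-;\ZZ_2).
\end{equation}

Choose a defining function $s_\rho\ge0$ for each facet, and put $a_\rho=-\langle u,\rho\rangle\ne0$. Near a point of the open face of a cone $\sigma\neq0$, the functions $s_\rho$ with $\rho\in\sigma$ are part of a coordinate system, and
\[
\psi=\sum_{\rho\in\sigma}a_\rho\log s_\rho+(\text{a function smooth up to the boundary}).
\]
The derivative of $\psi$ along $\sum_{\rho\in\sigma}a_\rho s_\rho\,\partial/\partial s_\rho$ tends to $\sum a_\rho^2>0$ at that point. Take finitely many such charts covering the boundary, each small enough for this derivative to be positive and for its closure to miss the other facets. Patch these vector fields with a gradient of $\psi$ on a relatively compact part of $C$, using a partition of unity. We get a vector field $\xi$ on $C$ such that:
\begin{itemize}
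\item $\xi$ is a gradient of $\psi$ near the critical points, and $\xi\psi>0$ elsewhere;
\item $\xi s_\rho=a_\rho s_\rho$ near the facet of $\rho$.
\end{itemize}

For small $\delta>0$, the set $C_\delta=\{s_\rho\ge\delta\text{ for all }\rho\}$ contains all the critical points and is homeomorphic to $\overline C$, facet by facet. The flow of $-\xi$ leaves $C_\delta$ transversally through the facets with $a_\rho>0$, and enters it transversally through the others. So $C_\delta$ is an isolating block whose exit set corresponds to $\overline C{}^-$. The Morse relations for such a block \cite{CZ} state that
\[
\sum_{x\text{ critical}}T^{\operatorname{index}x}=\sum_i\dim H_i(\overline C,\overline C{}^-;\ZZ_2)\,T^i+(1+T)Q(T),
\]
where $Q$ has non-negative integer coefficients. Put $T=1$ and use \eqref{eq:pair}.
\end{proof}

\begin{prop}\label{prop:poly}
Let $Y$ be a real linear variety with matroid $M$.
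\begin{enumerate}
\item For generic $u$ and every $\eps$, one has $\mu_\eps(Y,u)\le c_\eps(Y,u)$.
\item If $\beta(M)=1$, equality holds in \textup{(1)}.
\item If $\beta(M)\ge2$, then $\mu(Y,u)\le c(Y,u)-2$ on a non-empty open set of $u$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lem:morse} with $\psi=\phi_u$ gives (1). It also gives (2), because $c_\eps(Y,u)\le1$ in that case and the difference $c_\eps-\mu_\eps$ is even.

For (3), let $(x_0,u_0)$ be a fold given by Proposition \ref{prop:fold}, and let $\eps$ be the orthant of $x_0$. By the normal form of a fold, there are small concentric balls $D'\Subset D$ around $x_0$ in $\RR Y$ with the following properties. The point $x_0$ is the only critical point of $u_0$ in $\overline D$. Arbitrarily close to $u_0$, there are an open set of $u$ with exactly two critical points in $\overline D$, both in $D'$, and a point $u'$ with none in $\overline D$.

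Fix a smooth function $\theta$, supported in $D$ and equal to $1$ on $D'$. For such $u$ and $u'$, with $u$ generic, put
\[
\psi=\phi_u+\theta\,(\phi_{u'}-\phi_u).
\]
On $D'$ it equals $\phi_{u'}$, which has no critical point. On $\overline D\setminus D'$ it is $C^1$-close to $\phi_{u_0}$, so it has none there either when $u$ and $u'$ are close enough to $u_0$. Outside $D$ it equals $\phi_u$. So $\psi$ is a Morse function with $c_\eps(Y,u)-2$ critical points, and Lemma \ref{lem:morse} gives $\mu_\eps(Y,u)\le c_\eps(Y,u)-2$. Add (1) for the other orthants.
\end{proof}

\subsection{Comparison of the three curvatures}

\begin{thm}\label{thm:main}
Let $X$ be a smooth real subvariety of $(\KK^*)^N$, of any codimension, whose tropicalisation $V$ is non-singular. If the matroid at every vertex of $V$ is series-parallel, then
\[
\kappa_p(X)=\kappa_\RR(X)=\kappa_\CC(X)=\#\{\text{vertices of }V\}.
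\]
Otherwise
\[
\kappa_p(X)<\kappa_\RR(X)<\kappa_\CC(X).
\]
\end{thm}

\begin{proof}
Theorem \ref{thm:equality} compares $\kappa_\RR$ with $\kappa_\CC$. By \eqref{eq:mu} and Proposition \ref{prop:local},
\[
\kappa_\RR(X)-\kappa_p(X)=\sum_v\int\bigl(c(\In_vX,u)-\mu(\In_vX,u)\bigr)\,du .
\]
By Lemma \ref{lem:linear} and Proposition \ref{prop:poly}, each integrand is non-negative almost everywhere. It vanishes almost everywhere if $\beta(M_v)=1$, and is positive on an open cone if $\beta(M_v)\ge2$.
\end{proof}

\begin{rem}
Which case occurs depends only on $V$, and not on the realisation or its signs. For hypersurfaces only the first case occurs, and we recover the equalities of \cite{BLR}. A vertex of valence $m$ on a non-singular tropical curve has $\beta=m-2$, so for curves the first case occurs exactly when $V$ is trivalent. The matroid $M(K_4)$ has $\beta=2$, so the second case also occurs for varieties without moduli.
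\end{rem}

\section{Complement}

\subsection{A converse for hypersurfaces}\label{sub:hyp}

Let $f$ be a tropical polynomial in $N\ge2$ variables whose Newton polytope has dimension $N$. As in \cite{BLR}, $f$ is non-singular if its dual subdivision is a primitive triangulation. We call $f$ \textbf{simplicial} if at every point the exponents attaining the maximum are affinely independent. This is the setting of combinatorial patchworking. A \textbf{real realisation} of $f$ is a smooth hypersurface $X=\{F=0\}$, where $F$ has coefficients in $\KK_\RR$ and $\Trop F=f$.

\begin{thm}\label{thm:hyp}\leavevmode
\begin{enumerate}
\item If $f$ is simplicial, every real realisation satisfies $\kappa_p=\kappa_\RR$. It satisfies $\kappa_\RR=\kappa_\CC$ if and only if $f$ is non-singular.
\item For arbitrary $f$, all real realisations satisfy $\kappa_\RR=\kappa_\CC$ if and only if $f$ is non-singular. If $f$ is singular, the inequality is strict for some sch\"on realisation.
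\end{enumerate}
\end{thm}

\begin{proof}
(1) An initial form with affinely independent exponents defines a smooth hypersurface, so $X$ is sch\"on. At a vertex, the initial degeneration is $Y=\{\sum_{j=0}^Nb_jx^{a_j}=0\}$. Let $D$ be the normalised volume of the simplex with vertices $a_j$. Then $Y$ is the preimage of the hyperplane $H=\{1+z_1+\dots+z_N=0\}$ under the covering of degree $D$
\[
\pi\colon x\longmapsto\bigl(b_jx^{a_j}/b_0x^{a_0}\bigr)_{1\le j\le N}.
\]
This map sends each orthant diffeomorphically onto an orthant, and it is affine in logarithmic coordinates. So it identifies the numbers $c_\eps$ and $\mu_\eps$ of $Y$ with those of $H$ in the image orthant, after a linear change of $u$. The latter agree by Proposition \ref{prop:poly}(2). Hence $\kappa_p=\kappa_\RR$.

Write $u=\sum\lambda_ja_j$ with $\sum\lambda_j=0$. The critical points on $Y$ are the $D$ preimages of the point $z=(\lambda_j/\lambda_0)_j$. As $u$ varies, $z$ visits every orthant except the positive one. The map induced by $\pi$ on orthants is affine over $\ZZ_2$, and it is bijective exactly when $D$ is odd.

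If $D$ is odd, exactly one critical point is real. If $D$ is even, the image of this map misses at least $2^{N-1}\ge2$ orthants, so for an open set of $u$ no critical point is real. Thus $Y$ is totally real exactly when $D=1$, and Proposition \ref{prop:local} concludes.

(2) If $f$ is non-singular, (1) applies. Otherwise there is a vertex $v$ whose set $A$ of maximising exponents has a convex hull of normalised volume at least two. We claim that some real polynomial supported in $A$ has, for some real $u$, a non-degenerate critical point that is a non-real smooth point of its zero set.

If $A$ contains the vertices of a non-primitive $N$-simplex, this was shown in (1). If not, a triangulation with vertices in $A$ contains two adjacent primitive simplices. In suitable affine coordinates on $\ZZ^N$, their common facet has vertices $0,\mathbf e_1,\dots,\mathbf e_{N-1}$, and their other vertices are $(a,1)$ and $(b,-1)$. Put $x'=(x_1,\dots,x_{N-1})$, $u=(1,\dots,1,0)$ and
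\[
G=1+x_1+\dots+x_{N-1}+\delta\,\bigl(x'^ax_N+\eta\,x'^bx_N^{-1}\bigr),\qquad\eta=\pm1 .
\]
For $\delta\ne0$, the critical points are given by
\[
G=0,\qquad x_i\,\partial_iG=\lambda\quad(i<N),\qquad x_N^2=\eta\,x'^{\,b-a}.
\]
At $\delta=0$ this system has the solutions $x_i=\lambda=-1/(N-1)$, $x_N=\pm(\eta\,x'^{\,b-a})^{1/2}$, and its Jacobian matrix there is block triangular and invertible. Choose $\eta$ so that $x_N$ is not real. The implicit function theorem proves the claim for small real $\delta\ne0$.

The property in the claim is open in the real coefficients. Let $f_\alpha$ be the coefficients of $f$, and take $F=\sum b_\alpha t^{-f_\alpha}x^\alpha$ with generic real $b_\alpha$, such that $(b_\alpha)_{\alpha\in A}$ lies in this open set. By Bertini's theorem, all initial forms of $F$ define smooth hypersurfaces. So $X$ is smooth and sch\"on, and $\In_vX$ is not totally real. Proposition \ref{prop:local} gives $\kappa_\RR(X)<\kappa_\CC(X)$.
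\end{proof}

\begin{rem}
In the proof of (1), $\mu_\eps(Y,u)=c_\eps(Y,u)$ equals one if $u$ or $-u$ lies in the cone
\[
\Bigl\{\sum\lambda_ja_j\ :\ \sum\lambda_j=0,\ \ \lambda_jb_j\eps^{a_j}\ge0\text{ for all }j\Bigr\},
\]
and equals zero otherwise. This cone is generated by the edges of the simplex that go from a negative to a positive sign, so it is the curvature cone of \cite{BLR}. Their polyhedral total curvature is therefore $\frac{\sigma_n}2\kappa_p$.
\end{rem}

\subsection{Complete intersections}\label{sub:ci}

The families in the next statement are the primitive case of Sturmfels' patchworking of complete intersections \cite{Stu}.

\begin{cor}\label{cor:ci}
Let $F_1,\dots,F_k$, with $k<N$, have coefficients in $\KK_\RR$. Suppose that their valuations induce a primitive triangulation of the Cayley polytope of their Newton polytopes, and that this polytope has dimension $N+k-1$. Then $X=\{F_1=\dots=F_k=0\}$ satisfies $\kappa_p=\kappa_\RR=\kappa_\CC$.
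\end{cor}

\begin{proof}
Fix $w$ at which no initial form is a monomial. Choose one exponent in each initial form and subtract it from the other exponents of that form. The resulting vectors, taken together, are part of a basis of $\ZZ^N$. So after a monomial change of coordinates and a rescaling, the initial forms become $1+\sum_{j\in J_i}z_j$ with disjoint sets $J_i$.

Their differentials are independent. Hence $X$ is smooth, and $\In_wX$ is their common zero set. This is a product of a torus and of hyperplanes, which is a linear variety. At a vertex there is no torus factor, so $d(\In_wX)=1$. Theorem \ref{thm:main} applies.
\end{proof}

\begin{cor}
Fix degrees $d_1,\dots,d_k\ge1$ and put $n=N-k\ge1$. Among the smooth real complete intersections of these degrees in $\CC\PP^N$ that are transverse to the toric strata, the supremum of $\kappa_\RR$ is the complex bound
\[
d_1\cdots d_k\sum_{m_1+\dots+m_k=n}d_1^{m_1}\cdots d_k^{m_k}.
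\]
\end{cor}

\begin{proof}
This number is $(-1)^n\chi$ of the part in the torus \cite{Kho}, so it is an upper bound. The Cayley polytope is lattice equivalent to
\[
\Bigl\{(\lambda,x)\ :\ \lambda_i\ge0,\ \sum\lambda_i=1,\ \ 0\le x_N\le\dots\le x_1\le\sum d_i\lambda_i\Bigr\}.
\]
It is obtained from a primitive simplex by repeatedly adding a coordinate bounded by two integral affine functions. By the chimney lemma \cite[\S2]{HPPS}, this operation preserves the existence of a regular primitive triangulation. Apply Corollary \ref{cor:ci} to such a triangulation. The same argument on the faces shows that $X_t$ is transverse to the toric strata for small $t$.
\end{proof}

\subsection{Curves}\label{sub:curves}

In dimension one we can drop the non-singularity of $V$. Following \cite{Lang}, call a real curve in a two-dimensional torus a simple Harnack curve if it is totally real.

\begin{prop}
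Let $X\subset(\KK^*)^N$ be a sch\"on real curve. Then $\kappa_\RR(X)=\kappa_\CC(X)$ if and only if every component of every $\In_vX$ is either a coset of a one-dimensional subtorus, or a simple Harnack curve in a real coset of a two-dimensional subtorus.
\end{prop}

\begin{proof}
The condition is sufficient by Proposition \ref{prop:local}. Conversely, assume equality and let $Y$ be a component that is not a coset. Its logarithmic tangent direction $\gamma\colon Y\to\CC\PP^{N-1}$ is non-constant. The critical points of $u$ form the preimage of the hyperplane $u^\perp$, so $d(Y)>0$. Since they are real for generic real $u$, and $\In_vX$ is smooth, $Y$ is real.

Suppose that $\gamma(Y)$ is not contained in a line. Consider the pairs $(x,x')$ such that $\gamma$ is an immersion at $x$ and $\gamma(x')$ is not on the tangent line of $\gamma$ at $x$. They form a dense Zariski open subset of $Y\times Y$, which therefore contains a pair $(x,\bar x)$. The point $x$ is not real. The line through $\gamma(x)$ and $\gamma(\bar x)$ is real and is not the tangent line, so it lies in a real hyperplane $u^\perp$ transverse to $\gamma$ at $x$. Then $x$ is a non-real non-degenerate critical point, a contradiction.

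So the logarithmic tangent directions of $Y$ span a plane. This plane is the Lie algebra of the subtorus generated by $Y\cdot Y^{-1}$. Thus $Y$ lies in a real coset of a two-dimensional subtorus, and it is totally real there.
\end{proof}

\begin{rem}
Two questions are not settled here. In dimension $n\ge2$ with $V$ singular, Proposition \ref{prop:local} reduces equality to the total reality of the initial degenerations, provided they are smooth, but we do not classify the totally real varieties. Also, $\kappa_p$ and $\sum_v\beta(M_v)$ make sense for real phase structures given by non-realisable oriented matroids \cite{RRS}. Our proof that $\kappa_p\le\sum_v\beta(M_v)$ uses a realisation at each vertex, and we do not know whether the inequality holds without one.
\end{rem}

\end{document}
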